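\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of froth formation]{A short proof of froth formation for a non local free energy functional with competing interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butt\`a, Esposito, Giuliani and Marra studied a one dimensional mean field functional with a ferromagnetic interaction of range $1$ and an antiferromagnetic interaction of range $\g^{-1}\gg1$. They computed its specific ground state energy to leading order and proved that low energy profiles alternate almost periodically between the two phases, on the scale $\g^{-2/3}$. We give a short and elementary proof of both results. The interfaces are located by a discrete minimization, a hole-filling iteration shows that each of them costs the surface tension up to a negligible error, and the long range energy is bounded from below by means of one piecewise quadratic test function. No constrained variational problem, rearrangement inequality or chessboard estimate is needed. The argument also reduces the relative error in the ground state energy from $O(\g^{1/3-\delta})$ to $O(\g^{2/3})$.
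\end{abstract}

\maketitle

\section{Introduction and description of the model}
\label{sec:1}

A short range attraction makes a system separate into two phases, while a weak repulsion of much longer range prevents either phase from occupying a large region. Lebowitz and Penrose \cite{LP} suggested that the outcome is a froth, made of domains whose size lies between the two ranges. In one dimension the domains are known to be arranged periodically in several models. This was proved by M\"uller \cite{M} and by Ren and Wei \cite{RW} for a repulsion of Coulomb type, and by Giuliani, Lebowitz and Lieb \cite{GLL1,GLL2,GLL3} for reflection positive ones. Recently Reggiani \cite{R} proved the optimality of lamellae for sharp interface Coulomb and Yukawa energies in dimensions two to seven. In all these works the attraction is local: it is a nearest neighbor coupling, a gradient term or a perimeter.

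In the Kac limit of an Ising model the attraction is non local as well. The free energy of a measurable magnetization profile $\phi\colon[0,L]\to[-1,1]$ is then
\[
\mc E^{(\g)}_{[0,L]}[\phi]=\mc E^{(0)}_{[0,L]}[\phi]+\mc V[\phi]\;,\qquad
\mc V[\phi]=\frac\g2\int_0^L\!\rmd x\int_0^L\!\rmd y\,\phi(x)\,v(\g(x-y))\,\phi(y)\;,
\]
where $\g>0$ is small and, for an interval $B$,
\[
\mc E^{(0)}_B[\phi]=\int_B\!\rmd x\,F(\phi(x))+\frac14\int_B\!\rmd x\int_B\!\rmd y\,J(x-y)\,[\phi(x)-\phi(y)]^2\;.
\]
Our assumptions are those of \cite{BEGM}. The kernel $J\ge0$ is smooth, even, nonincreasing on $[0,\infty)$, and its support is $[-1,1]$. The repulsion is $v(x)=\lambda\int\!\mu(\rmd\alpha)\,\rme^{-\alpha|x|}$, where $\lambda>0$ and $\mu$ is a probability measure with compact support in $(0,\infty)$. Finally $F=a-\min a$, where
\[
a(t)=-\frac{\widehat J_0t^2}2+\frac1\beta\Big(\frac{1+t}2\log\frac{1+t}2+\frac{1-t}2\log\frac{1-t}2\Big)\;,\qquad \widehat J_0=\int_{\bb R}\!\rmd x\,J(x)\;,
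\]
and $\beta\widehat J_0>1$. Thus $F$ is an even double well potential, which vanishes only at $\pm m_\beta$, with $0<m_\beta<1$.

Butt\`a, Esposito, Giuliani and Marra \cite{BEGM} established the froth picture for this functional, and theirs is the only proof we know of. It replaces $\phi$ by a step function with the same average on each block of an adapted partition. This leads to variational problems with a mass constraint, which are treated by means of rearrangement inequalities, the theory of local equilibrium profiles of \cite{P} and an analysis of critical droplets. The resulting sharp interface functional is then estimated by reflection positivity. The purpose of this paper is to prove the same results without any of these tools.

\section{Main results and strategy of the proof}
\label{sec:2}

The surface tension is
\begin{equation}
\label{tau}
\tau=\inf\Big\{\mc E^{(0)}_{\bb R}[\phi]\colon\ |\phi|\le1\;,\ \ \limsup_{x\to-\infty}\phi(x)<0<\liminf_{x\to+\infty}\phi(x)\Big\}\;.
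\end{equation}
We use one result from the literature, the existence of the instanton \cite{DOPT1,DOPT2,P}: there is an odd increasing function $q$ such that
\begin{equation}
\label{inst}
\mc E^{(0)}_{\bb R}[q]=\tau>0\;,\qquad 0\le m_\beta-q(x)\le C\rme^{-cx}\quad\text{for }x\ge0\;.
\end{equation}
Here and below, $C$ and $c$ are positive constants that depend only on $J$, $\beta$ and $v$. The energy per unit length of a square wave of amplitude $m_\beta$ and half period $h$, with each jump counted as $\tau$, is
\begin{equation}
\label{eh}
e(h)=\frac\tau h+\lambda m_\beta^2\int\frac{\mu(\rmd\alpha)}\alpha\Big(1-\frac{\tanh(\alpha\g h/2)}{\alpha\g h/2}\Big)\;.
\end{equation}
We take Eq.\eqref{eh} as the definition of $e$ and denote by $h^*$ its minimum point. We also set $E_0^{(\g)}(L)=\inf_\phi\mc E^{(\g)}_{[0,L]}[\phi]$.

\begin{theorem}
\label{thm:1}
For $\g$ small enough the following limit exists and satisfies
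\[
\lim_{L\to\infty}\frac{E_0^{(\g)}(L)}L=e(h^*)\big(1+r(\g)\big)\;,\qquad |r(\g)|\le C\g^{\frac23}\;.
\]
\end{theorem}

This contains \cite[Theorem 2.1]{BEGM}, where the bound is $C_\delta\g^{\frac13-\delta}$ for every $\delta\in(0,\frac13)$.

To describe the profiles of low energy, fix $\delta_0>0$ and divide $[0,L]$ into \emph{blocks} of equal length $\ell=L/\lfloor L\g^{\delta_0}\rfloor$. Write $\av{f}_Q$ for the average of $f$ over $Q$, and let $\psi_\phi$ be the function equal to $\av\phi_Q$ on each block $Q$. A block is of type $\pm$ if $\pm\av\phi_Q\ge\frac9{10}m_\beta$, and of type $0$ if it is of neither type. The next two statements are Theorem 2.2 and Corollary 2.1 of \cite{BEGM}.

\begin{theorem}
\label{thm:2}
Let $0<\delta_0<\e_0<\frac13$ and $L_0>0$. There is $\g_0>0$ such that, whenever $0<\g\le\g_0$, $L\ge L_0\g^{-1}$ and
\begin{equation}
\label{quasi}
\mc E^{(\g)}_{[0,L]}[\phi]\le E_0^{(\g)}(L)+L\g^{\frac23+\e_0}\;,
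\end{equation}
one can find a union of blocks $G_\phi$ with the following properties.
\begin{enumerate}
\item $|G_\phi|\ge L(1-\frac{16}\tau\g^{\frac{\e_0}2})$, and each connected component $\Lambda_k$ of $G_\phi$ is longer than $\g^{-\frac23-\frac{\e_0}2}$.
\item Let $I_j$ be the maximal intervals in $G_\phi$ made of blocks all of type $+$ or all of type $-$. Within each $\Lambda_k$, consecutive intervals $I_j$ have opposite types, and at most one block of type $0$ lies between them.
\item If $\operatorname{int}I_j$ denotes $I_j$ without its first and last block, then
\begin{equation}
\label{main}
\sum_j\Big[|I_j|\big(e(|I_j|)-e(h^*)\big)+\frac{F(0)}{m_\beta^2}\int_{\operatorname{int}I_j}\!\rmd x\,(|\psi_\phi|-m_\beta)^2\Big]\le10L\g^{\frac23+\e_0}\;.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor}
In the setting of Theorem \ref{thm:2}, let $0<\e<\frac13+\frac{\e_0}2$ and $0<\e'<\frac{\e_0}2$. Let $X_1$ be the part of $\bigcup_j\operatorname{int}I_j$ where $\big||\psi_\phi|-m_\beta\big|\ge\g^\e$, and let $X_2$ be the union of those $I_j$ for which $\big||I_j|-h^*\big|\ge h^*\g^{\e'}$. Then
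\[
|X_1|\le CL\g^{\frac23+\e_0-2\e}\;,\qquad|X_2|\le CL\g^{\e_0-2\e'}\;.
\]
\end{corollary}

As in \cite{BEGM}, we compare $\phi$ with a step function $\s$. The main difference is that we never compare $\mc V[\phi]$ with $\mc V[\s]$. Being a positive quadratic form, $\mc V$ is a supremum of affine functionals, and we use $\s$ only to select one of them. The selected functional acts on $\phi$ as an external field of size $\g^{2/3}$ that vanishes at the jumps of $\s$, and the short range energy easily controls the effect of so weak a field. Hence $\s$ need not preserve the local averages of $\phi$, and the mass constraints disappear. It remains to show that each jump of $\s$ costs almost $\tau$, which follows from Eq.\eqref{tau} by a short iteration.

The ingredients have well known ancestors. The iteration is Widman's hole-filling trick \cite{W}. Our rule for choosing $\s$ is the penalized fit used to restore binary images, see \cite{GPS}. Dual formulations of the Coulomb energy are used to obtain localized lower bounds in \cite{ACO}, and a dual bound of a different kind, based on a comparison kernel, is used for sharp interfaces in \cite{R}. From \cite{BEGM} we keep the trial profile made of instantons, the inequality \eqref{F} below, which we reprove, and the idea of obtaining $G_\phi$ by discarding bad intervals and short components.

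In Section \ref{sec:3} we state the key estimate, Proposition \ref{prop}, and construct $\s$. The results above are deduced from it in Section \ref{sec:4}, and the proposition is proved in Section \ref{sec:5}. Section \ref{sec:6} contains final comments, and Appendix \ref{sec:A} two calculus estimates.

\section{The coarse graining procedure}
\label{sec:3}

Let $\kappa=|v'(0^+)|=\lambda\int\!\mu(\rmd\alpha)\,\alpha$. We define a length $h_0$, of order $\g^{-2/3}$, and an energy density $e_0$ by
\begin{equation}
\label{h0}
\frac{\kappa\g^2m_\beta^2}{12}\,h_0^3=\frac\tau2\;,\qquad e_0=\frac{3\tau}{2h_0}\;.
\end{equation}
For $t\ge0$ we set
\[
p(t)=1-\tfrac32t+\tfrac12t^3=\tfrac12(t-1)^2(t+2)\;,\qquad \rho(t)=1-\tfrac32t+\tfrac12t\min\{t,2\}^2\;.
\]
Thus $\rho(t)=p(t)\ge(t-1)^2$ for $t\le2$, and $\rho(t)=1+t/2$ for $t\ge2$. In Appendix \ref{sec:A} we check that, for $\g$ small and all $h>0$,
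\begin{equation}
\label{e}
h\big(e(h)-e_0\big)\le\tau p(h/h_0)\;,\qquad|e(h^*)-e_0|\le C\g^{\frac43}\;,\qquad|h^*/h_0-1|\le C\g^{\frac13}\;,
\end{equation}
and that
\begin{equation}
\label{F}
F(t)\ge c_F(|t|-m_\beta)^2\quad\text{for }|t|\le1\;,\qquad c_F:=F(0)/m_\beta^2\;.
\end{equation}
It follows from Eq.\eqref{F} that
\begin{equation}
\label{point}
|t-s|\le\sqrt{F(t)/c_F}+(t-s)^2/m_\beta\qquad\text{for }|t|\le1\;,\ s=\pm m_\beta\;.
\end{equation}
Indeed, the first term on the right suffices if $ts\ge0$, and the second if $ts<0$. From now on $n$ denotes the even integer $2\lceil\log^2\g\rceil$.

\begin{proposition}
\label{prop}
Let $\g$ be small enough and $L\ge h_0$. For every profile $\phi$ there are a step function $\s\colon[0,L]\to\{\pm m_\beta\}$, with maximal intervals of constancy $H_1,\dots,H_N$, and possibly empty intervals $D_j$, obtained by removing a length at most $2n$ from each end of $H_j$, such that the following holds. Set
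\[
t_j=|H_j|/h_0\;,\qquad D=\bigcup_jD_j\;,\qquad\mc R=\sum_j\mc E^{(0)}_{D_j}[\phi]\;.
\]
Then
\begin{gather}
\label{L2}
\int_D\!\rmd x\,(\phi-\s)^2\le Cn\mc R\;,\\
\label{lower}
\mc E^{(\g)}_{[0,L]}[\phi]\ge Le_0+\tau\sum_{j=1}^N\rho(t_j)+\frac{\mc R}2-\tau-CL\g^{\frac43}\;.
\end{gather}
Moreover,
\begin{equation}
\label{upper}
E_0^{(\g)}(L)\le Le_0+\tau+CL\g^{\frac43}\;.
\end{equation}
\end{proposition}

To construct $\s$, divide $[0,L]$ into $\lfloor L\rfloor$ equal \emph{cells}. Their length lies in $[1,2]$, and they are unrelated to the blocks. For a cell $b$, let $s_b=m_\beta$ if $\av\phi_b\ge0$, and $s_b=-m_\beta$ otherwise. Consider the finitely many functions with values $\pm m_\beta$ that are constant on each cell. Given such a function, call $b$ \emph{matched} if the function equals $s_b$ on $b$, and \emph{unmatched} otherwise. We choose as $\s$ any minimizer of
\begin{equation}
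\label{fit}
\#\{\text{unmatched cells}\}+n\,\#\{\text{jumps}\}\;.
\end{equation}
For $1\le j<N$, let $T_j$ consist of the $n$ cells to the left and the $n$ cells to the right of the jump between $H_j$ and $H_{j+1}$. Let $D_j=H_j\setminus\bigcup_iT_i$.

\begin{lemma}
\label{lem:fit}
This construction has the following properties.
\begin{enumerate}
\item Each $T_j$ lies in $H_j\cup H_{j+1}$, and the $T_j$ do not overlap.
\item Each half of $T_j$ contains at least $n/2$ matched cells.
\item The number of unmatched cells in $D_j$ is at most $2n$ times the number of pairs of adjacent cells $b,b'\subset D_j$ with $s_b\ne s_{b'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $B$ made of cells, let $S(B)$ be the number of its matched cells minus the number of its unmatched cells. Reversing the sign of $\s$ on $B$ adds $S(B)$ to the first term of \eqref{fit}. By minimality, $S(B)$ is at least $n$ times the net number of jumps that the reversal removes. We apply this to three choices of $B$.

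If $B=H_j$ and $\nu_j\in\{0,1,2\}$ of its endpoints are jumps, then $S(H_j)\ge n\nu_j$. So $H_j$ has at least $n\nu_j$ cells, which proves (1). Since $D_j$ is obtained by deleting $n\nu_j$ cells from $H_j$, we also get $S(D_j)\ge0$.

If $B$ is a half of $T_j$, the reversal removes one jump and creates at most one. Hence $S(B)\ge0$, which is (2).

If $B$ is a maximal run of unmatched cells in $D_j$, the reversal creates at most two jumps, so $B$ has at most $2n$ cells. As $S(D_j)\ge0$, the run is not the whole of $D_j$. One of its cells $b$ is therefore adjacent to a matched cell $b'\subset D_j$, and $s_b\ne s_{b'}$. Different runs give different pairs, and (3) follows.
\end{proof}

\section{Proof of the main results}
\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Place side by side two profiles, defined on intervals of lengths $L$ and $L'$. Their short range interaction is at most $C$. After reversing the sign of one of them if necessary, their long range interaction is nonpositive. Hence $E_0^{(\g)}+C$ is subadditive. It is also locally bounded, so the limit exists by Fekete's lemma. By Eqs.\eqref{lower} and \eqref{upper} the limit is $e_0+O(\g^{4/3})$. The claim follows from Eq.\eqref{e}, since $e_0$ is of order $\g^{2/3}$.
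\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\Delta=L\g^{\frac23+\e_0}$. Note that $\g^{-\delta_0}\le\ell\le2\g^{-\delta_0}$. As $\g\to0$ we have, uniformly in $L\ge L_0\g^{-1}$,
\[
\Delta\to\infty\;,\qquad n^3=o(\ell)\;,\qquad\ell=o(h_0)\;,\qquad L\ell\g^{\frac43}=o(\Delta)\;.
\]
In particular, Eqs.\eqref{quasi}, \eqref{lower} and \eqref{upper} give, for $\g$ small,
\begin{equation}
\label{excess}
\tau\sum_{j=1}^N\rho(t_j)+\frac{\mc R}2\le\Delta+2\tau+CL\g^{\frac43}\le2\Delta\;.
\end{equation}

(1) Call $H_j$ \emph{good} if $\frac12\le t_j\le2$ and $\int_{D_j}\!\rmd x\,(\phi-\s)^2\le n^2$, and \emph{bad} otherwise. Outside $[\frac12,2]$ we have $\rho\ge\frac5{16}$. By Eqs.\eqref{excess} and \eqref{L2}, the number of bad intervals is therefore at most
\[
\frac{32\Delta}{5\tau}+\frac{C\Delta}n\le\frac{7\Delta}\tau\;.
\]
Since $t\le2+2\rho(t)$, their total length is at most $Ch_0\Delta\le CL\g^{\e_0}$.

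The union of the good intervals has at most $7\Delta/\tau+1\le8\Delta/\tau$ connected components. In each component take the union of the blocks that it contains, and keep this union if it is longer than $\g^{-\frac23-\frac{\e_0}2}$. The intervals that we keep are the $\Lambda_k$, and $G_\phi$ is their union. Then
\[
L-|G_\phi|\le CL\g^{\e_0}+\frac{8\Delta}\tau\big(\g^{-\frac23-\frac{\e_0}2}+2\ell\big)\le\frac{16}\tau L\g^{\frac{\e_0}2}\;.
\]

(2) Good intervals are much longer than $\ell$, so a block $Q\subset G_\phi$ is covered by at most two of them. Since $|H_j\setminus D_j|\le4n$, we obtain
\begin{equation}
\label{block}
\av{(\phi-\s)^2}_Q\le Cn^2/\ell\;,
\end{equation}
and in particular $|\av\phi_Q-\av\s_Q|<m_\beta/10$. This has two consequences. If $Q\subset H_j$, the type of $Q$ is the sign of $\s$ on $H_j$. If $Q$ straddles a jump of $\s$ and is of type $\pm$, then $\s=\pm m_\beta$ on more than half of $Q$.

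Each $H_j$ that overlaps $G_\phi$ thus gives rise to exactly one of the maximal intervals in the statement, and they all arise in this way. We label this interval $I_j$. It consists of the blocks contained in $H_j$ and possibly one straddling block at each end. The types alternate because the sign of $\s$ does, and only a straddling block can lie between two consecutive intervals. This proves (2). It also shows that $\operatorname{int}I_j$ lies in $H_j$, at distance at least $\ell/2>2n$ from its endpoints. Therefore
\begin{equation}
\label{Ij}
\big||I_j|-|H_j|\big|\le2\ell\;,\qquad\operatorname{int}I_j\subset D_j\;.
\end{equation}

(3) By Eqs.\eqref{e} and \eqref{Ij}, and because $p$ is Lipschitz on $[0,3]$,
\[
|I_j|\big(e(|I_j|)-e(h^*)\big)\le\tau p(|I_j|/h_0)+C|I_j|\g^{\frac43}\le\tau\rho(t_j)+C\ell/h_0\;.
\]
There are at most $2L/h_0$ intervals $I_j$, so the errors add up to $O(L\ell\g^{4/3})=o(\Delta)$.

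Next, let $Q\subset\operatorname{int}I_j$ be a block. Since $\s$ is constant on $Q$, we have $\big||\av\phi_Q|-m_\beta\big|\le\av{|\phi-\s|}_Q$. By Eq.\eqref{point}, Jensen's inequality and Eq.\eqref{block},
\[
c_F\int_Q\!\rmd x\,(|\psi_\phi|-m_\beta)^2\le2\int_Q\!\rmd x\,F(\phi)+\frac{Cn^2}\ell\int_Q\!\rmd x\,(\phi-\s)^2\;.
\]
All these blocks lie in $D$. By Eq.\eqref{L2}, the sum of the right-hand sides is at most $(2+Cn^3/\ell)\mc R=2\mc R+o(\Delta)$. In view of Eq.\eqref{excess}, the left-hand side of Eq.\eqref{main} is then at most
\[
\tau\sum_{j=1}^N\rho(t_j)+2\mc R+o(\Delta)\le8\Delta+o(\Delta)\le10\Delta\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound on $|X_1|$ follows from Eq.\eqref{main} and Chebyshev's inequality. Suppose that $I_j\subset X_2$. Both $\ell/h_0$ and $h^*/h_0-1$ are $O(\g^{1/3})$, so Eq.\eqref{Ij} gives $|t_j-1|\ge\g^{\e'}/2$, and hence $\rho(t_j)\ge\g^{2\e'}/4$. By Eq.\eqref{excess} there are at most $C\Delta\g^{-2\e'}$ such intervals, and each is shorter than $3h_0$.
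\end{proof}

\section{Proof of Proposition \ref{prop}}
\label{sec:5}

We fix $\phi$ and abbreviate $\mc E(B)=\mc E^{(0)}_B[\phi]$. Since $F$ and $J$ are nonnegative, $\mc E$ is superadditive: $\mc E(B)\ge\sum_i\mc E(B_i)$ whenever the $B_i$ are non-overlapping subintervals of $B$.

\subsection{The distance from the step function: proof of Eq.(\ref{L2})}

We start with a standard estimate of Poincar\'e type, which plays the role of \cite[Lemma B.1]{BEGM}.

\begin{lemma}
\label{lem:cell}
Let $B$ be a cell or the union of two adjacent cells, and let $b\subseteq B$ be a cell. Then $\int_B\!\rmd x\,(\phi-s_b)^2\le C\mc E(B)$.
\end{lemma}

\begin{proof}
For $r>0$ let $g(r)=\int_{B\cap(B-r)}\!\rmd x\,[\phi(x+r)-\phi(x)]^2$. Splitting an increment into eight equal steps gives $g(8r)\le8^2g(r)$. Since $|B|\le4$ and $J\ge J(\frac12)>0$ on $[-\frac12,\frac12]$,
\[
\int_B\!\rmd x\int_B\!\rmd y\,[\phi(x)-\phi(y)]^2=2\int_0^4\!\rmd r\,g(r)\le2\cdot8^3\int_0^{1/2}\!\rmd r\,g(r)\le C\mc E(B)\;.
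\]
By Jensen's inequality, $\int_B\!\rmd x\,(\phi-\av\phi_b)^2\le C\mc E(B)$. Moreover $|\av\phi_b-s_b|=\big||\av\phi_b|-m_\beta\big|$, so that
\[
|\phi-s_b|\le2|\phi-\av\phi_b|+\big||\phi|-m_\beta\big|\;.
\]
We square, integrate over $B$ and use Eq.\eqref{F}.
\end{proof}

If $b,b'$ are adjacent and $s_b\ne s_{b'}$, the lemma applied to both cells with $B=b\cup b'$ gives $\mc E(b\cup b')\ge c$. The pairs of adjacent cells in $D_j$ split into two non-overlapping families, so at most $C\mc E(D_j)$ of them have $s_b\ne s_{b'}$. By Lemma \ref{lem:fit}(3), $D_j$ contains at most $Cn\mc E(D_j)$ unmatched cells. Each of these contributes at most $8$ to the integral of $(\phi-\s)^2$. A matched cell $b$ contributes at most $C\mc E(b)$, by Lemma \ref{lem:cell}. Summing over the cells of $D$ proves Eq.\eqref{L2}.

\subsection{Hole filling and duality: proof of Eq.(\ref{lower})}

The next lemma gives the cost of a jump. The cells in its statement need not be contiguous, and nothing is assumed about $\phi$ between them.

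\begin{lemma}
\label{lem:hole}
There is $\theta\in(0,1)$, depending only on $J$ and $\beta$, with the following property. Suppose that an interval $T$ contains distinct cells $b_k^-,\dots,b_1^-,b_1^+,\dots,b_k^+$, in this order or in the reverse one, with $s_{b_i^\pm}=\pm m_\beta$. Then $\mc E(T)\ge\tau(1-\theta^k)$.
\end{lemma}

\begin{proof}
By reflection we may assume that the cells are listed from left to right. Let $B_i$ be the smallest interval containing $b_i^-$ and $b_i^+$, and let $B_0=\emptyset$. For $i\ge1$, extend $\phi|_{B_i}$ by $-m_\beta$ on the left and by $m_\beta$ on the right. The extension is admissible in Eq.\eqref{tau}. As $J$ has range $1$, each of the two half lines interacts only with the adjacent cell $b_i^\pm$. By Lemma \ref{lem:cell} and superadditivity,
\[
\tau-\mc E(B_i)\le\frac{\widehat J_0}2\sum_\pm\int_{b_i^\pm}\!\rmd x\,(\phi\mp m_\beta)^2\le C\sum_\pm\mc E(b_i^\pm)\le C\big[\mc E(B_i)-\mc E(B_{i-1})\big]\;.
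\]
With $\theta=C/(1+C)$, this reads $\tau-\mc E(B_i)\le\theta\,[\tau-\mc E(B_{i-1})]$. Hence $\tau-\mc E(T)\le\tau-\mc E(B_k)\le\theta^k\tau$.
\end{proof}

By Lemma \ref{lem:fit}(2), this applies to each $T_j$ with $k=n/2$. The intervals $T_j$ and $D_j$ do not overlap, $N\le L$, and $\theta^{n/2}\le\g^{4/3}$ for $\g$ small. Therefore
\begin{equation}
\label{short}
\mc E^{(0)}_{[0,L]}[\phi]\ge(N-1)\tau+\mc R-CL\g^{\frac43}\;.
\end{equation}

We turn to the long range energy, and extend $\phi$ by zero outside $[0,L]$. The Fourier transform of $\rme^{-\alpha\g|x|}$ is $2\alpha\g/(\xi^2+\alpha^2\g^2)$, so
\begin{equation}
\label{fourier}
\mc V[\phi]=\int_{\bb R}\frac{\rmd\xi}{2\pi}\,|\widehat\phi(\xi)|^2\int\!\mu(\rmd\alpha)\,\frac{\lambda\alpha\g^2}{\xi^2+\alpha^2\g^2}\;.
\end{equation}
The inner integral is at least $\kappa\g^2/w(\xi)$, where $w(\xi)=\xi^2+\bar\alpha^2\g^2$ and $\bar\alpha=\max\operatorname{supp}\mu$. Since $|\widehat\phi|^2/w\ge2\operatorname{Re}\big(\widehat\phi\,\overline{\widehat u}\big)-w|\widehat u|^2$, every real $u\in H^1(\bb R)$ satisfies
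\begin{equation}
\label{dual}
\mc V[\phi]\ge\kappa\g^2\int_{\bb R}\!\rmd x\,\big[2\phi u-(u')^2-\bar\alpha^2\g^2u^2\big]\;.
\end{equation}

To choose $u$, we cut $[0,L]$ into pieces. If $t_j\le2$, the interval $H_j$ is a single piece. If $t_j>2$, we cut it into $\lfloor t_j/2\rfloor$ equal pieces, whose length lies between $2h_0$ and $4h_0$. On each piece $[y,z]$ we set
\[
u(x)=\tfrac12\,\s(x)\,(x-y)(z-x)\;,
\]
and we set $u=0$ outside $[0,L]$. Then $u\in H^1(\bb R)$ and $|u|\le2h_0^2$, so the last term in Eq.\eqref{dual} contributes $O(L\g^4h_0^4)=O(L\g^{4/3})$. On each piece, by Eq.\eqref{h0},
\[
\kappa\g^2\int_y^z\!\rmd x\,\big[2\s u-(u')^2\big]=\frac{\kappa\g^2m_\beta^2}{12}(z-y)^3=\frac\tau2\Big(\frac{z-y}{h_0}\Big)^3\;.
\]
Summing over the pieces, we get
\begin{equation}
\label{long}
\mc V[\phi]\ge\frac\tau2\sum_{j=1}^Nt_j\min\{t_j,2\}^2-2\kappa\g^2\int_0^L\!\rmd x\,|\phi-\s|\,|u|-CL\g^{\frac43}\;.
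\end{equation}

It remains to bound the integral in Eq.\eqref{long}. The set $H_j\setminus D_j$ has measure at most $4n$, and $|u|\le n|H_j|$ on it. The complement of $D$ thus contributes at most $8n^2L$. On $D$, Eq.\eqref{point}, the Cauchy--Schwarz inequality and Eq.\eqref{L2} give
\[
\int_D\!\rmd x\,|\phi-\s|\le C\big(\sqrt{L\mc R}+n\mc R\big)\;.
\]
Since $\g^2|u|\le C\g^{2/3}$, we find, for $\g$ small,
\[
2\kappa\g^2\int_0^L\!\rmd x\,|\phi-\s|\,|u|\le CLn^2\g^2+C\g^{\frac23}\big(\sqrt{L\mc R}+n\mc R\big)\le\frac{\mc R}2+CL\g^{\frac43}\;.
\]
We insert this in Eq.\eqref{long} and add Eq.\eqref{short}. As $Le_0=\frac32\tau\sum_jt_j$, the result is Eq.\eqref{lower}.

\subsection{The trial profile: proof of Eq.(\ref{upper})}

Let $M=\lceil L/h_0\rceil$ and $h=L/M$, so that $h_0/2\le h\le h_0$. Define
\[
\phi^*(x)=(-1)^iq\big(x-(i+\tfrac12)h\big)\qquad\text{for }x\in[ih,(i+1)h]\;,\quad0\le i<M\;.
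\]
By Eq.\eqref{inst}, each of these $M$ intervals carries a short range energy at most $\tau$, and the short range interaction of two adjacent ones is at most $C\rme^{-ch}$. Hence
\[
\mc E^{(0)}_{[0,L]}[\phi^*]\le(L/h_0+1)\,\tau+CL\g^{\frac43}\;.
\]
Since $q$ is odd and $|q|\le m_\beta$, the primitive $\Phi(x)=\int_0^x\!\rmd y\,\phi^*(y)$ satisfies $|\Phi(x)|\le m_\beta\operatorname{dist}(x,h\bb Z)$. In particular $\Phi(L)=0$. The inner integral in Eq.\eqref{fourier} is at most $\kappa\g^2/\xi^2$, so
\[
\mc V[\phi^*]\le\kappa\g^2\int_0^L\!\rmd x\,\Phi^2\le L\,\frac{\kappa\g^2m_\beta^2h_0^2}{12}=\frac{L\tau}{2h_0}\;.
\]
The sum of the two bounds is Eq.\eqref{upper}, and the proposition is proved. \qed

\section{Conclusions}
\label{sec:6}

The energy asymptotics and the froth-like structure both follow from Proposition \ref{prop}, which says that the excess energy controls the lengths of the domains and the short range energy away from the interfaces. The lower bound uses little of the model. The potential $F$ enters only through $F(\pm m_\beta)=0$ and Eq.\eqref{F}. The kernel $J\ge0$ need only be even, integrable, of finite range and bounded away from zero near the origin. The repulsion enters only through a lower bound on its Fourier transform. Like the argument of \cite{BEGM}, ours leaves an error proportional to $L$, and it does not decide whether the minimizers are exactly periodic.

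\appendix

\section{Elementary bounds on $F(t)$ and $e(h)$}
\label{sec:A}

Since $F(m_\beta)=F'(m_\beta)=0$, Taylor's formula gives, for $0\le t<1$,
\[
F(t)=(t-m_\beta)^2\int_0^1\!\rmd r\,(1-r)\,F''\big(m_\beta+r(t-m_\beta)\big)\;.
\]
The function $F''(t)=-\widehat J_0+\beta^{-1}(1-t^2)^{-1}$ increases on $[0,1)$. The integral is therefore smallest at $t=0$, where it equals $c_F$. As $F$ is even and continuous, Eq.\eqref{F} follows.

For $x>0$, the function $1-x^{-1}\tanh x$ is increasing and lies between $x^2/3-Cx^4$ and $x^2/3$. By Eqs.\eqref{eh} and \eqref{h0}, $e(h)-\tau/h$ is then increasing, and
\begin{equation}
\label{twosided}
\frac\tau h\,p(h/h_0)-C\g^4h^4\le e(h)-e_0\le\frac\tau h\,p(h/h_0)\;.
\end{equation}
This contains the first bound in Eq.\eqref{e} and shows that $e(h^*)\le e(h_0)\le e_0$. For $h\ge2h_0$ and $\g$ small,
\[
e(h)\ge e(2h_0)-\frac\tau{2h_0}\ge\frac43e_0-C\g^{\frac43}>e_0\;,
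\]
so $h^*<2h_0$. Now Eq.\eqref{twosided} at $h=h^*$ gives
\[
0\ge e(h^*)-e_0\ge\frac\tau{2h_0}\,(h^*/h_0-1)^2-C\g^{\frac43}\;,
\]
which implies the other two bounds in Eq.\eqref{e}.

\end{document}
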